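# Nondegenerate solitons of arbitrary shape in Manakov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondegenerate Manakov solitons, which carry a different wave number in each mode, are known to have several characteristic profiles and to collide without energy redistribution. We prove that, as the number $N$ of modes grows, their normalized intensities approximate uniformly every nonnegative continuous profile vanishing at infinity. For compactly supported profiles of smoothness $\alpha\le2$ the error is $O(N^{-2\alpha/(\alpha+2)+\epsilon})$, and the exponent is optimal. We also determine all the changes of shape that their collisions can produce in this limit. One profile can be converted into another if and only if the two are rearrangements of each other, and a single collision is then enough.

---

Optical solitons with several components are described, in a Kerr medium, by the Manakov system [1]

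$$
iq_{jz}+q_{jtt}+2\sum_{p=1}^N|q_p|^2q_j=0,\qquad j=1,\dots,N, \tag{1}
$$

where $z$ is the distance and $t$ the retarded time. Its standard solitons have one wave number common to all the modes, and their collisions generally move energy between the modes [2,3]. For $N=2$, Stalin, Ramakrishnan, Senthilvelan and Lakshmanan [4] studied nondegenerate solitons, which have a separate wave number in each mode. They described four types of symmetric profile, formed from single humps, double humps and flat tops, and showed that collisions occur without energy redistribution. Later work found that such collisions can nevertheless alter the shape [5], and gave $N$-mode solitons with $N$ humps [6,7]. Recently the stationary solutions have been classified for all $N$ [8], and stability has been proved for $N=2$ [9].

These studies leave open which shapes are possible, and which changes of shape a collision can cause. For the closely related partially coherent solitons, Akhmediev, Królikowski and Snyder [10] observed that collisions change the profile and argued that it becomes arbitrary in the incoherent limit. Rigorous results come from the theory of reflectionless potentials. Lax and Levermore [11] approximated smooth wells by such potentials in $L^2$, and a recent preprint [12] applies their construction to bounded measurable data. Approximation in a mean or weak sense is therefore not new. Miller [13] proved pointwise convergence for a class of analytic data in the Zakharov–Shabat problem, and Henkin and Novikova [14] estimated the error of a related reconstruction on the half-line.

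In this letter we answer both questions for the total intensity in the many-mode limit. To our knowledge, the uniform approximation of general profiles, its optimal exponent and the classification of collisions given below are new. The proofs are in the supplemental material.

To describe the solitons, take distinct numbers $\kappa_1,\dots,\kappa_n>0$, with $n\le N$, and real numbers $y_1,\dots,y_n$. Put $b(k,l)=|k-l|/|k+l^*|$, $b_{ij}=b(\kappa_i,\kappa_j)$, $w_j=e^{2\kappa_jt+2y_j}$, and

$$
\tau(t)=\sum_{S\subset\{1,\dots,n\}}\ \prod_{j\in S}w_j\prod_{\substack{i,j\in S\\ i<j}}b_{ij}^2,\qquad \rho=(\log\tau)''. \tag{2}
$$

The operator $-\partial_t^2-2\rho$ has the eigenvalues $-\kappa_j^2$, with real normalized eigenfunctions $\psi_j$. The nondegenerate soliton of velocity $2v$ is

$$
q_j=\sqrt{2\kappa_j}\,\psi_j(t-2vz)\,e^{i[vt+(\kappa_j^2-v^2)z+\theta_j]},\qquad j\le n, \tag{3}
$$

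with constant phases $\theta_j$ and with the remaining modes empty [4,6,8]. Mode $j$ carries the energy $2\kappa_j$, and the total intensity is $\rho$. Let $\mathcal S_n$ be the set of these intensities. We measure how well $N$ modes reproduce a shape $I$ by

$$
d_N(I)=\inf\{\|\rho/\Lambda-I\|_\infty:\ \rho\in\mathcal S_N,\ \Lambda>0\}.
$$

**Theorem 1.** *Let $I\ge0$ be continuous, compactly supported and not identically zero, and let $0<\alpha\le2$.*

*(a) If $|I(t+s)-2I(t)+I(t-s)|\le C|s|^\alpha$ for all $t,s$, then for every $\epsilon>0$*

$$
d_N(I)\le C'N^{-2\alpha/(\alpha+2)+\epsilon}.
$$

*(b) If $I(t)=(t-t_0)^\alpha$ on some interval $[t_0,t_1]$, then $d_N(I)\ge c\,N^{-2\alpha/(\alpha+2)}$ with $c>0$.*

*The constants do not depend on $N$. By (a) and density, $d_N(I)\to0$ for every nonnegative continuous $I$ vanishing at infinity.*

No symmetry is assumed, the number of humps is unrestricted, and $I$ may vanish between the humps. For Lipschitz profiles the optimal exponent is $2/3$. For $C^2$ profiles it is $1$. Further smoothness does not improve it, since (b) applies to $C^\infty$ profiles with a quadratic zero. The obstruction is the inequality

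$$
(\log\rho)''\ge-2\rho, \tag{4}
$$

which every nondegenerate soliton obeys. It prevents a profile from bending sharply where it is weak.

We next consider collisions. Let solitons labelled by $a$ have distinct velocities $2v_a$ and complex wave numbers $k_{aj}=\kappa_{aj}+iv_a$. Each emerges with the same wave numbers, and hence with the same energy in every mode. Its shape parameters before $(-)$ and after $(+)$ the collision are related by

$$
y_{aj}^+-y_{aj}^-=\sum_{a'\ne a}\operatorname{sgn}(v_a-v_{a'})\sum_i(1+\delta_{ij})\log b(k_{aj},k_{a'i}). \tag{5}
$$

This is the general form of the phase shifts in [4,5]. We derive it in Sec. S.1, and show there that the right side can be prescribed freely, up to a translation, by adding one partner for each soliton.

We say that $I^-$ *can be converted into* $I^+$ if the following holds. There are collisions of nondegenerate solitons, each with one marked soliton, and numbers $\Lambda\to\infty$, such that the incoming and outgoing intensities of the marked soliton, translated suitably and divided by $\Lambda$, tend in $L^2$ to $I^-$ and $I^+$. The numbers of modes and of solitons are unrestricted.

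**Theorem 2.** *Let $I^-,I^+\in L^2(\mathbb R)$ be nonnegative and nonzero. Then $I^-$ can be converted into $I^+$ if and only if*

$$
\operatorname{meas}\{I^->c\}=\operatorname{meas}\{I^+>c\}\qquad\text{for all }c>0. \tag{6}
$$

*When (6) holds, a two-soliton collision suffices. Any finite number of such conversions can be carried out in one solution, at any prescribed distinct velocities, with one partner for each marked soliton.*

For example, a rectangular pulse can be cut into any finite number of pieces of the same height and total width, and the pieces can be placed at will. It cannot become a pulse of half the height and twice the width, although the energy would be the same. Theorem 1 and Sec. S.1 also give a shape preserving version. Finitely many continuous profiles vanishing at infinity can be carried, to any uniform accuracy, by solitons that leave the collision with exactly the shapes they had on entering.

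We point out the limits of these results. They concern the total intensity and require many modes. Theorem 1(a) loses a factor $N^\epsilon$, and Theorem 2 is proved in $L^2$ rather than uniformly. The partners move slowly relative to the marked solitons, and their own outgoing shapes are not prescribed.

In conclusion, the profiles found in [4] belong to a family that approximates every localized continuous intensity pattern. The collisions of this family redistribute no energy among the modes, and in the many-mode limit they produce exactly the rearrangements of the pattern.

---

# Supplemental material

Below, $C$ and $c$ denote positive constants independent of $N$ and $\Lambda$, and $A\asymp B$ means $cB\le A\le CB$.

## S.1. Nondegenerate multi-soliton solution and its asymptotic analysis

The determinant solution is standard [3,5]. We verify it in the form that we need. Let $\mu=(a,j)$ run over the occupied modes of all the solitons, and put

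$$
e_\mu=c_\mu e^{k_\mu t+ik_\mu^2z},\qquad A_{\mu\nu}=\frac{e_\mu e_\nu^*}{k_\mu+k_\nu^*},\qquad B_{\mu\nu}=\frac{\delta_{j(\mu)j(\nu)}}{k_\mu^*+k_\nu},\qquad c_\mu\ne0 .
$$

Both matrices are positive definite. Let $p_j$ be the indicator vector of mode $j$, and let $K_j=\operatorname{diag}(k_\mu p_{j\mu})$. Define

$$
H=B^{-1},\quad G=(H+A)^{-1},\quad \phi=Ge,\quad q_j=p_j^TH\phi,\quad D=\det(1+AB).
$$

Since $A_t=ee^\dagger$, we have $s:=(\log D)_t=e^\dagger\phi$ and $s_t=e_t^\dagger\phi+\phi^\dagger e_t-s^2$. Using also $A_z=i(e_te^\dagger-ee_t^\dagger)$, we find

$$
i\phi_z=-Ge_{tt}+sGe_t-(e_t^\dagger\phi)\phi,\qquad
\phi_{tt}=Ge_{tt}-sGe_t-(\phi^\dagger e_t-s^2+s_t)\phi .
$$

Hence $i\phi_z+\phi_{tt}+2s_t\phi=0$.

Let $\partial_j$ be the derivative along the flow $\partial_je=K_je$, so that $\sum_j\partial_j=\partial_t$. From $e=(H+A)\phi$ and $K_j^*B+BK_j=p_jp_j^T$ we get

$$
\partial_j\partial_t\log D=\phi^\dagger(HK_j^*+K_jH)\phi=|q_j|^2. \tag{S1}
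$$

Thus $s_t=\sum_j|q_j|^2$, and $q$ solves (1). For a single soliton this is (2)–(3).

Expand $D=\sum_{S,S'}\det A_{SS'}\det B_{S'S}$ over pairs of index sets of equal size. A term vanishes unless $S$ and $S'$ contain equally many indices of each mode. Keep $t-2v_az$ bounded and let $z\to\pm\infty$. Then $|e_\nu|$ grows on the set $\Gamma$ of indices of the solitons with $\pm(v_a-v_{a'})>0$. It decays for the other solitons $a'\neq a$.

In the dominant terms, $S$ and $S'$ consist of $\Gamma$ and some indices of soliton $a$. That soliton has at most one index in each mode, so $S=S'$. By Cauchy's determinant formula, $D$ divided by the term $S=S'=\Gamma$ tends, together with its derivatives, to the function (2) with

$$
y_{aj}^\pm=\log\frac{|c_{aj}|}{2\kappa_{aj}}+\sum_{(a',i)\in\Gamma}(1+\delta_{ij})\log b(k_{aj},k_{a'i}).
$$

By (S1), the intensity of each mode tends to that of the corresponding soliton (3). This proves (5). Integrating (S1) gives $\int|q_j|^2dt=\sum_a2\kappa_{aj}$, so these solitons account for all the energy.

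**Lemma 1.** *Prescribe $M$ incoming solitons with distinct velocities, and real numbers $\Delta_{aj}$. There are $M$ nondegenerate partners and a number $T$ such that, in the $2M$-soliton solution, $y_{aj}^+-y_{aj}^-=\Delta_{aj}-\kappa_{aj}T$. The term $-\kappa_{aj}T$ is a translation by $T$.*

*Proof.* Give the partner of soliton $a$ the wave numbers $\kappa_{aj}+u_{aj}+i(v_a-\omega)$, where $0\le u_{aj}\le u_0$ and $0<\omega\le\omega_0$. For small $u_0$ and $\omega_0$, Eq. (5) reads

$$
y_{aj}^+-y_{aj}^-=\log(u_{aj}^2+\omega^2)+R_{aj}(u,\omega),
$$

with $R$ continuous and bounded on this parameter set. We must solve

$$
u_{aj}=\big(e^{\Delta_{aj}-\kappa_{aj}T-R_{aj}(u,\omega)}-\omega^2\big)^{1/2}.
$$

Choose $T$ so large that all the exponentials are at most $u_0^2$. Then choose $\omega$ so small that they are all at least $\omega^2$. The right side now maps the cube $0\le u_{aj}\le u_0$ continuously into itself, and Brouwer's theorem gives a solution. The prescribed $y^-_{aj}$ are obtained by choosing $|c_{aj}|$. ∎

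## S.2. Removal of a weak reflection coefficient

We use the following standard scattering theory [15,16] for $-\partial_t^2-V$, with $V$ real, smooth and exponentially decaying.

Let $r(k)$ be the right reflection coefficient and $-\kappa_j^2$ the eigenvalues. The right norming constants $c_j>0$ are defined by $\psi_j\sim c_je^{-\kappa_jt}$ at $+\infty$. There is a Volterra operator

$$
(\mathcal A_Vg)(t)=g(t)+\int_t^\infty A_V(t,s)g(s)\,ds,\qquad A_V(t,t)=-\tfrac12\int_t^\infty V,
$$

which maps $e^{ikt}$ to the Jost solution. It is invertible on every $L^2(t_0,\infty)$. There it satisfies the Marchenko equation $\mathcal A_V(1+F_V)\mathcal A_V^*=1$, where $F_V$ has the kernel

$$
\sum_jc_j^2e^{-\kappa_j(t+s)}+\frac1{2\pi}\int r(k)e^{ik(t+s)}dk .
$$

The potentials with $r=0$ and $n$ eigenvalues are exactly $U=2\rho$ with $\rho\in\mathcal S_n$. This class is invariant under translations and under the dilations $\rho(t)\mapsto\lambda^2\rho(\lambda t)$. For these potentials, $\rho=\sum2\kappa_j\psi_j^2$ and $\int\rho^2=\frac43\sum\kappa_j^3$. Their Jost solution is

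$$
f(t,k)=e^{ikt}\Big[1-\sum_j\frac{c_je^{-\kappa_jt}\psi_j(t)}{\kappa_j-ik}\Big],\qquad \psi_j=c_jf(t,i\kappa_j).
$$

The product $f(t,k)f(t,-k)$ is rational in $k$ and tends to $1$ at infinity. Its residues give, for real $k$,

$$
|f(t,k)|^2=1-\sum_j\frac{2\kappa_j\psi_j(t)^2}{k^2+\kappa_j^2}\le1. \tag{S2}
$$

Suppose that all $\kappa_j\le K$. Taking $k=0$ in (S2) gives $\rho\le K^2$, and so $|f_{tt}|\le k^2+2K^2$. Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$, valid on a line or half-line, then gives

$$
|f_t|\le C(|k|+K). \tag{S3}
$$

**Lemma 2.** *Suppose that $V$ has $\kappa_j\le K$, where $K\ge1$, and that $(1+|k|)^3|r(k)|\le\varepsilon\le\frac12$. Let $U$ be the reflectionless potential with the same $\kappa_j$ and $c_j$. Then $\|V-U\|_\infty\le CK\varepsilon$, with an absolute constant $C$.*

*Proof.* Since $F_U\ge0$, the Marchenko equation shows that $\|\mathcal A_U\|\le1$. Hence $\Omega=\mathcal A_U(F_V-F_U)\mathcal A_U^*$ has norm at most $\frac12$ on every half-line. Its kernel is

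$$
\Omega(t,s)=\frac1{2\pi}\int r(k)f(t,k)f(s,k)\,dk,
$$

where $f$ belongs to $U$. Let $\|\cdot\|$ be the norm in $L^2(t,\infty)$. By (S2), (S3), Plancherel's theorem and $\|\mathcal A_U\|\le1$,

$$
|\Omega|+\|\Omega(t,\cdot)\|\le C\varepsilon,\qquad |\Omega_t|+|\Omega_s|+\|\Omega_t(t,\cdot)\|\le CK\varepsilon .
$$

Write $\mathcal A_V\mathcal A_U^{-1}=1+L$. Then $V-U=2\frac d{dt}L(t,t)$ and $(1+L)(1+\Omega)(1+L)^*=1$. The latter identity gives

$$
L(t,s)+\Omega(t,s)+\int_t^\infty L(t,u)\Omega(u,s)\,du=0,\qquad s\ge t. \tag{S4}
$$

It follows that $\|L(t,\cdot)\|\le C\varepsilon$ and, on setting $s=t$, that $|L(t,t)|\le C\varepsilon$. Differentiating (S4) in $t$ gives

$$
(1+\Omega)L_t(t,\cdot)=-\Omega_t(t,\cdot)+L(t,t)\Omega(t,\cdot),
$$

so $\|L_t(t,\cdot)\|\le CK\varepsilon$. Finally, set $s=t$ in (S4) and differentiate. By these bounds and the Cauchy–Schwarz inequality, every term in $\frac d{dt}L(t,t)$ is $O(K\varepsilon)$. ∎

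## S.3. Nondegenerate soliton with a prescribed profile

We prove Theorem 1(a). The method is to bend the reflectionless well $N(N+1)\operatorname{sech}^2\xi$ into the desired shape by a Liouville transformation, and then to apply Lemma 2.

By scaling, assume that $\operatorname{supp}I\subset[-1,1]$ and $\int\sqrt I=\pi$. Let $0<\epsilon<1$, let $N$ be large, and put

$$
\eta=N^{-2(1-\epsilon)/(\alpha+2)},\qquad\delta=\eta^\alpha .
$$

Then $N\eta\sqrt\delta=N^\epsilon$, both $\eta$ and $\delta$ are at least $1/N$, and $\delta\le N^{-2\alpha/(\alpha+2)+\epsilon}$.

**Smoothing.** Let $J=I*\varphi_\eta+\delta$, where $\varphi_\eta$ is an even nonnegative mollifier of width $\eta$. The bound on second differences gives $|J-I|\le C\delta$, and $|J^{(m)}|\le C_m\delta\eta^{-m}$ for even $m\ge2$. Landau's inequality extends the latter to odd $m\ge3$. Since $J>0$, we also have $J'^2\le2J\|J''\|_\infty$. As $J\ge\delta$, we obtain $|J^{(m)}|\le C_m\eta^{-m}J$ for all $m$.

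**Change of variable.** Take an even smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. For $\frac12\le\sigma\le2$, solve

$$
\theta'=\chi\sqrt J/\sigma+(1-\chi)\sin\theta,\qquad\theta(-3)=\sqrt\delta .
$$

Since $J=\delta$ for $|t|\ge2$, we have $\theta(-2)\asymp\sqrt\delta$. By the intermediate value theorem we can choose $\sigma=1+o(1)$ such that

$$
\sigma^{-1}\int_{-2}^2\sqrt J=\pi-2\theta(-2).
$$

Then $\theta(t)=\pi-\theta(-t)$ for $t\ge2$, and $\theta$ is an increasing diffeomorphism of $\mathbb R$ onto $(0,\pi)$.

Put $P=\theta'$. On $[-2,2]$ we have $\sigma^2P^2=J$ and $|P^{(m)}|\le C_m\eta^{-m}P$. For $|t|\ge2$ we have $P\asymp\sqrt\delta\,e^{-|t|}$ and $|P^{(m)}|\le C_mP$.

Define $\xi=\log\tan(\theta/2)$. Then $\operatorname{sech}\xi=\sin\theta$ and $\xi'=P/\sin\theta$, which equals $1$ for $|t|\ge3$. Since $P$ changes by a bounded factor over a distance $\eta$, both $\theta$ and $\pi-\theta$ exceed $c\eta P$. Hence $\xi'\le C/\eta$.

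Put $Y=(\log\xi')'=P'/P-\xi'\cos\theta$. The relations $\xi''=\xi'Y$ and $(\cos\theta)'=-\xi'\sin^2\theta$ give, by induction, $|Y^{(m)}|\le C_m\eta^{-m-1}$. Now set

$$
V=N(N+1)P^2+\tfrac12Y'-\tfrac14Y^2,\qquad\Lambda=\frac{N(N+1)}{2\sigma^2}.
$$

The terms containing $Y$ vanish for $|t|\ge3$. Elsewhere they are $O(\eta^{-2})=O(N^{2-2\epsilon}\delta)$. Therefore

$$
V\asymp N^2P^2,\qquad\|V/(2\Lambda)-I\|_\infty\le C\delta,\qquad
|V^{(m)}|\le\begin{cases}C_m\eta^{-m}V,&|t|\le3,\\ C_mV,&|t|\ge3.\end{cases} \tag{S5}
$$

The substitution $u=\xi'^{-1/2}\phi(\xi)$ turns $u''+(V+k^2)u=0$ into

$$
\phi_{\xi\xi}+[N(N+1)\operatorname{sech}^2\xi+k^2g]\phi=0,\qquad g=\xi'^{-2}. \tag{S6}
$$

At $k=0$ the Legendre polynomial of degree $N$ in $\tanh\xi$ is a bounded solution with $N$ zeros. By Sturm's theorem, $V$ has exactly $N$ eigenvalues. Also $\kappa_j^2\le\max V\le CN^2$.

**Reflection for $0<|k|\le N^{1/16}$.** Let $f(\xi,k)$ be the Jost solution of the reflectionless well $N(N+1)\operatorname{sech}^2\xi$. We claim that

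$$
|f|^2\le\frac{C(1+|k|)}{N\sin\theta}. \tag{S7}
$$

Put $\theta_0=(1+|k|)/N$. For $\theta\le\theta_0$ the claim follows from (S2). On that half-line $|f_{\xi\xi}|\le C(1+|k|)^2$, so $|f_\xi|\le C(1+|k|)$. The function $y=f\sqrt{\sin\theta}$ satisfies

$$
y_{\theta\theta}+\Phi y=0,\qquad \Phi=(N+\tfrac12)^2+\frac{k^2+\frac14}{\sin^2\theta}.
$$

As in Sonin's classical argument, $|y_\theta|^2+\Phi|y|^2$ decreases on $[\theta_0,\pi/2]$, because $\Phi$ does. At $\theta_0$ it is at most $CN(1+|k|)$. This proves (S7) for $\theta\le\pi/2$. The other half follows in the same way, starting from $\pi-\theta_0$.

Solve (S6) by variation of constants, writing $\phi=\beta_+f+\beta_-f^*$ with $(\beta_+,\beta_-)=(1,0)$ on the far left. The Wronskian of $f$ and $f^*$ has modulus $2|k|$. On the far right we have $|\beta_+|^2-|\beta_-|^2=1$ and $|r|=|\beta_-/\beta_+|$. Gronwall's inequality thus gives $|r|\le e^X-1$, where

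$$
X=|k|\int|g-1||f|^2d\xi\le\frac{C(1+|k|)^2}{N}\int_{-3}^3\Big(\frac1P+\frac P{\sin^2\theta}\Big)dt\le\frac{C(1+|k|)^2}{N\sqrt\delta}.
$$

Since $\delta\ge1/N$, we obtain $(1+|k|)^3|r|\le CN^{-3/16}$ in this range.

**Reflection for $|k|\ge N^{1/16}$.** Here we use the usual higher-order WKB iteration. Put

$$
Q=V+k^2,\qquad \gamma=\min(\epsilon/2,1/16),\qquad h=(N+|k|)^{-\gamma},\qquad\ell=h\sqrt Q .
$$

Everywhere $\ell\ge h|k|\ge c$. For $|t|\le3$ we have $\eta\sqrt Q\ge c(N^\epsilon+|k|/N)\ge c/h$, so $\ell\ge c/\eta$. Hence (S5) gives $|Q^{(m)}|\le C_mV\ell^m$ for $m\ge1$.

Write $F=O_*(G)$ if $|F^{(m)}|\le C_mG\ell^m$ for all $m\ge0$. Define

$$
\Sigma(p)=\tfrac14[(\log p)']^2-\tfrac12(\log p)'',\qquad p_0^2=Q,\qquad p_{n+1}^2=Q+\Sigma(p_n).
$$

We claim that, for each fixed $n$ and large $N$,

$$
p_{n+1}^2-p_n^2=O_*(Vh^{2n+2}). \tag{S8}
$$

For $n=0$ this follows from $(\log Q)'=O_*(V\ell/Q)$. If it holds for all smaller indices, then

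$$
p_n^2\asymp Q,\qquad(\log p_n)'=O_*(\ell),\qquad\log(p_n/p_{n-1})=O_*(Vh^{2n}/Q).
$$

Therefore $\Sigma(p_n)-\Sigma(p_{n-1})=O_*(Vh^{2n}\ell^2/Q)$, which is (S8).

The functions $p_n^{-1/2}\exp(\pm i\int p_n)$ are asymptotic to pure plane waves at both ends. They solve $u''+[p_n^2-\Sigma(p_n)]u=0$, whose coefficient differs from $Q$ by (S8). Variation of constants gives $|r|\le e^X-1$, now with

$$
X\le Ch^{2n+2}\int\frac V{\sqrt Q}\le Ch^{2n+2}\int\sqrt V\le CNh^{2n+2}.
$$

Fixing $n$ with $(2n+2)\gamma\ge5$, we obtain $|r|\le C(N+|k|)^{-4}$.

**Completion of the proof.** Lemma 2 applies with $\varepsilon=CN^{-3/16}$ and $K=CN$. It gives $\rho=U/2\in\mathcal S_N$ with $\|2\rho-V\|_\infty\le CN$. By (S5),

$$
\|\rho/\Lambda-I\|_\infty\le C(\delta+1/N)\le C\delta.\qquad∎
$$

## S.4. Optimality of the exponent

We prove (4) and Theorem 1(b). The real vector $u$ with $u_j=\sqrt{2\kappa_j}\psi_j$ satisfies $u_j''=(\kappa_j^2-2\rho)u_j$ and $|u|^2=\rho$. The first integral of this system is $|u'|^2=\sum\kappa_j^2u_j^2-\rho^2$. Hence

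$$
\rho''=4|u'|^2-2\rho^2\ge\rho'^2/\rho-2\rho^2,
$$

which is (4).

Suppose that $\rho\in\mathcal S_N$ and $\|\rho/\Lambda-I\|_\infty\le\delta$. We may assume that $\delta$ is smaller than a constant depending on $I$. Then $\rho\ge c\Lambda$ on a fixed interval. Dirichlet test functions on that interval give $N\ge c\sqrt\Lambda-1$, so $\Lambda\le CN^2$.

Fix $A>1$ so large that

$$
\log\frac{(A^\alpha+1)((3A)^\alpha+1)}{((2A)^\alpha-1)^2}=:-c_0<0 .
$$

This is possible because the fraction tends to $(3/4)^\alpha$. Put $x=A\delta^{1/\alpha}$. The second difference of $\log\rho$ at the points $t_0+x$, $t_0+2x$, $t_0+3x$ is at most $-c_0$. On the interval they span, $\rho\le C\Lambda\delta$. By (4), the same second difference is therefore at least $-C\Lambda\delta x^2$.

Thus $\Lambda\delta^{1+2/\alpha}\ge c$. Together with $\Lambda\le CN^2$, this gives $\delta\ge cN^{-2\alpha/(\alpha+2)}$. ∎

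## S.5. Joining of soliton profiles without change of wave numbers

Write $\tau^L=\tau$ and $w_j^L=w_j$. Let $\tau^R$ be $\tau$ divided by its term $S=\{1,\dots,n\}$. Then $\tau^R$ again has the form (2), with weights

$$
w_j^R=\Big(w_j^L\prod_{i\ne j}b_{ij}^2\Big)^{-1}=\frac{c_j^2e^{-2\kappa_jt}}{2\kappa_j}.
$$

The weight $w_j^L$ is given by the mirror formula, with the left norming constant $c_j^L$.

Let $I\ge0$ be compactly supported. We call a family $\rho_\Lambda\in\mathcal S_n$, with $\Lambda\to\infty$ and $n=O(\sqrt\Lambda)$, a *model* of $I$ if $\rho_\Lambda/\Lambda\to I$ in $L^2$ and, for every $t$,

$$
\frac{\log\tau^L(t)}\Lambda\to\int(t-s)_+I(s)\,ds,\qquad
\frac{\log\tau^R(t)}\Lambda\to\int(s-t)_+I(s)\,ds. \tag{S9}
$$

These functions are convex, so the convergence is locally uniform. Models can be translated, and a model remains one after dilation by a factor tending to $1$.

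**Lemma 3.** *Every nonzero, nonnegative, compactly supported Lipschitz function has a model.*

*Proof.* Use the solitons of Sec. S.3 with $\alpha=1$. In the normalization used there, take $N\sim\sqrt{2\Lambda}$. Fix $t_0$ to the right of $\operatorname{supp}I$. For large $N$ and $t\ge t_0$,

$$
0<V(t)\le A^2e^{-2(t-t_0)},\qquad A=CN\sqrt\delta=o(N).
$$

Take an eigenfunction $\psi\sim c_je^{-\kappa t}$ of $V$, where $\kappa=\kappa_j$, and put $t_1=t_0+\log_+(A/\kappa)$. On $[t_1,\infty)$ we have $V\le\kappa^2$ and $\int V\le\kappa A/2$.

The function $u=\kappa+\psi'/\psi$ satisfies $u'=u(2\kappa-u)-V$. It is positive near $+\infty$ and tends to $0$ there. The interval $[0,\kappa]$ is invariant for decreasing $t\ge t_1$, so $0\le u\le\kappa$ on $[t_1,\infty)$. Integrating the equation gives $\kappa\int_{t_1}^\infty u\le\int_{t_1}^\infty V$. Hence $\psi\ge c_je^{-\kappa t-A/2}$ there. Since $\|\psi\|_2=1$, we get $w_j^R(t_1)\le e^A$, and then

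$$
w_j^R(t_0)\le e^{A+2\kappa\log_+(A/\kappa)}\le e^{2A}.
$$

The left norming constants of $V$ obey the mirror bound. To pass to $U$, recall that $c_j^Lc_j$ is the modulus of the residue of the transmission coefficient at $i\kappa_j$ [15]. The residues for $V$ and $U$ differ by the factor

$$
\exp\Big[\frac{\kappa_j}{2\pi}\int\frac{\log(1-|r|^2)}{k^2+\kappa_j^2}\,dk\Big]\in[\sqrt3/2,\,1].
$$

So the left weights of $U$ are at most $\frac43e^{2A}$ at any fixed point to the left of the support, with a corresponding $A=o(N)$.

Since $b_{ij}\le1$, we have $\tau^{L,R}\le\prod_j(1+w_j^{L,R})$. Thus $\log\tau^R=o(\Lambda)$ at every point to the right of the support, and $\log\tau^L=o(\Lambda)$ at every point to its left. The second derivatives of these functions, divided by $\Lambda$, tend uniformly to $I$. This proves (S9).

Finally, $\log\tau^L-\log\tau^R$ is affine with slope $\int\rho$, so $\int\rho/\Lambda\to\int I$. Together with uniform convergence and positivity, this gives convergence in $L^1$ and in $L^2$. ∎

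**Lemma 4.** *Let $\rho_1,\rho_2$ be models of $I_1,I_2$, supported in $t<0$ and $t>0$ respectively. Suppose that $b(\kappa,\kappa')\ge\Lambda^{-4}$ for all wave numbers $\kappa$ of $\rho_1$ and $\kappa'$ of $\rho_2$. Then $I_1+I_2$ has a model whose wave numbers are exactly those of $\rho_1$ and $\rho_2$ together.*

*Proof.* Let $E_1,E_2$ be the two index sets. Form $\tau$ by (2), with weights $w_i^L$ for $i\in E_1$ and $w_j^L\prod_{i\in E_1}b_{ij}^{-2}$ for $j\in E_2$. Divide it by its term $S=E_1$. Writing $S=(E_1\setminus S_1)\cup S_2$, we obtain

$$
Z(t)=\sum_{S_1\subset E_1,\ S_2\subset E_2}W_1^R(S_1)\,W_2^L(S_2)\prod_{i\in S_1,\,j\in S_2}b_{ij}^{-2}, \tag{S10}
$$

where $W_1^R$ and $W_2^L$ are the terms of $\tau_1^R$ and $\tau_2^L$. In particular, $Z\ge\tau_1^R\tau_2^L$.

*Reduction to $t=0$.* We have $\tau=\det(1+\mathsf C)$, where $\mathsf C_{ij}=g_ig_j/(\kappa_i+\kappa_j)$ and $g_j=(2\kappa_jw_j)^{1/2}$. Since $\mathsf C'=gg^T\ge0$, the positive matrix $(1+\mathsf C)^{-1}$ decreases with $t$, and the positive matrix $1-(1+\mathsf C)^{-1}$ increases.

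By Jacobi's identity, the principal minor of the first matrix on $E_2$ is the fraction of $\tau$ coming from the sets $S$ disjoint from $E_2$. This fraction is $\tau_1^R/Z$. By inclusion–exclusion, the principal minor of the second matrix on $E_1$ is the fraction coming from the sets $S\supset E_1$. This fraction is $\tau_2^L/Z$.

So $Z/\tau_1^R$ increases and $Z/\tau_2^L$ decreases. Use the first fact for $t\le0$ and the second for $t\ge0$. As $\tau_1^R,\tau_2^L\ge1$, we find

$$
1\le\frac{Z(t)}{\tau_1^R(t)\tau_2^L(t)}\le Z(0)\qquad\text{for all }t. \tag{S11}
$$

*Estimate of $Z(0)$.* Put $x_i=-\kappa_i$ on $E_1$ and $x_j=\kappa_j$ on $E_2$. By Cauchy's formula, the product of all the factors $b^{\pm2}$ in a term of (S10) equals $\det[2x_l/(x_l+x_m)]$, taken over $S_1\cup S_2$. The entries have modulus at most $2\Lambda^4$. With $n=|E_1|+|E_2|=O(\sqrt\Lambda)$, the determinant is at most $(2n\Lambda^4)^n$. Hence

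$$
\log Z(0)\le\sum_{E_1}\log_+w_i^R(0)+\sum_{E_2}\log_+w_j^L(0)+O(\sqrt\Lambda\log\Lambda).
$$

For either soliton put $\mathcal E=-2\sum_{i<j}\log b_{ij}\ge0$. The logarithm of the sum (2) is at least the logarithm of any of its terms. Average this inequality over random subsets of an index set $E$, each index being kept independently with probability $p$. This gives

$$
\log\tau^{L,R}\ge p\sum_{j\in E}\log w_j^{L,R}-p^2\mathcal E .
$$

First take all the indices and $p=\frac12$, and add the two inequalities. Since $\sum_j\log(w_j^Lw_j^R)=2\mathcal E$, we get $\mathcal E\le2\log(\tau^L\tau^R)(0)=O(\Lambda)$. Next, for the first soliton, take the indices with $w_i^R(0)>1$. Then (S9) gives

$$
\sum_{E_1}\log_+w_i^R(0)\le p^{-1}\log\tau_1^R(0)+p\,\mathcal E\le p^{-1}o(\Lambda)+Cp\Lambda .
$$

As $p$ is arbitrary, this sum is $o(\Lambda)$. The same argument applies to $E_2$. Thus $\log Z(0)=o(\Lambda)$.

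*Convergence.* We have $\tau^L=Z\tau_1^L/\tau_1^R$ and $\tau^R=Z\tau_2^R/\tau_2^L$. So (S11) gives (S9) for $I_1+I_2$, and $\rho/\Lambda\to I_1+I_2$ in the sense of distributions. Moreover,

$$
\int\rho^2=\tfrac43\sum\kappa_j^3=\int\rho_1^2+\int\rho_2^2 .
$$

Because the supports are disjoint, $\|\rho/\Lambda\|_2\to\|I_1+I_2\|_2$. Weak convergence and convergence of the norms give convergence in $L^2$, as in [11]. ∎

## S.6. Alteration of shape by collisions

We prove Theorem 2.

**Necessity.** Fix $c>0$, put $h=(2\Lambda)^{-1/2}$, and consider

$$
\mathcal T_h(W)=h\operatorname{Tr}(-h^2\partial_t^2-W+c)_-^{3/2}.
$$

This is a convex function of $W\in L^2$. The Lieb–Thirring inequality gives $0\le\mathcal T_h(W)\le C\|W\|_2^2$. For continuous, compactly supported $W$, Weyl's law gives

$$
\mathcal T_h(W)\to\tfrac3{16}\int(W-c)_+^2\qquad(h\to0).
$$

See [17] for both statements. Convexity and the upper bound make $\mathcal T_h$ Lipschitz on bounded subsets of $L^2$, uniformly in $h$. The limit formula therefore holds along any sequence $W_h\to W$ in $L^2$.

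Now $\mathcal T_h(\rho/\Lambda)=h\sum_j(h^2\kappa_j^2-c)_+^{3/2}$ depends only on the wave numbers, which collisions preserve. Hence

$$
\int(I^--c)_+^2=\int(I^+-c)_+^2\qquad\text{for all }c>0.
$$

Differentiating twice in $c$, the second time from the right, gives (6).

**Sufficiency.** Suppose first that

$$
I^\pm(t)=\sum_{m=1}^{m_0}I_m(t-t_m^\pm), \tag{S12}
$$

where the $I_m$ are nonnegative Lipschitz functions and, for each sign, the summands are supported in disjoint closed intervals. Take a model of each $I_m$ from Lemma 3.

Dilate these models successively by factors $\lambda_m\in[1,1+\Lambda^{-1}]$, so that wave numbers from different models satisfy $|\log(\kappa/\kappa')|\ge\Lambda^{-3}$. This is possible because there are $O(\Lambda)$ pairs, so the excluded values of $\log\lambda_m$ have measure $O(\Lambda^{-2})$. For large $\Lambda$ we then have

$$
b(\kappa,\kappa')=\tanh\big(\tfrac12|\log(\kappa/\kappa')|\big)\ge\Lambda^{-4}.
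$$

Translate the models by $t_m^-$ and join them from left to right by Lemma 4. Do the same with $t_m^+$. This gives models of $I^-$ and $I^+$ with exactly the same wave numbers.

A general pair satisfying (6) is an $L^2$ limit of pairs (S12), as the following three steps show.

1. Compose $I^-$ and $I^+$ with the same step function, which takes finitely many values and vanishes near $0$. This gives simple approximations whose corresponding nonzero level sets have equal finite measure.
2. Approximate these level sets by disjoint unions of cells of a fine uniform grid. After discarding cells of small total length, corresponding levels have equally many cells.
3. Replace the indicator of each cell by a translate of one Lipschitz function, supported inside the cell and close to its indicator in $L^2$.

A diagonal argument now gives intensities $\rho^\pm$ with identical wave numbers and with $\rho^\pm/\Lambda\to I^\pm$ in $L^2$. For finitely many pairs of profiles, the same sequence $\Lambda\to\infty$ can be used.

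Let $y^\pm$ be the parameters of $\rho^\pm$ in (2), and apply Lemma 1 with $\Delta=y^+-y^-$. Each marked soliton enters with intensity $\rho^-$ and leaves with a translate of $\rho^+$. By Sec. S.1, its energy in every mode is unchanged. ∎
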